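\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\MSW}{\mathrm{MSW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mswx}{\textup{\textsc{MSWwithinEFX}}\xspace}
\newcommand{\msw}{\textup{\textsc{MSWwithinEF1}}\xspace}

\title{Short Proofs for Welfare Maximization within Fair Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $m$ indivisible goods are to be divided among $n$ agents with additive valuations. Bu, Li, Liu, Song, and Tao (EC'25) determined how well social welfare can be approximated when the allocation must be \emph{envy-free up to any item} (EFX). Pseudo-polynomial time algorithms achieve the ratio $O(n)$, and $O(\sqrt n)$ for normalized valuations, and neither exponent can be lowered unless $\mathrm P=\mathrm{NP}$.

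We give a shorter proof of this theorem, and of their main companion results.
(1) We deal the goods into piles and let the agents take and trim them. Fewer than $n$ piles remain envied, which yields the ratios $2n$ and $4\lceil\sqrt n\rceil$ in \emph{polynomial} time.
(2) One construction gives all the matching hardness results. With small changes, it also covers \emph{envy-freeness up to one item} (EF1).
(3) One dynamic program gives the bi-criteria algorithms for fixed $n$ and an FPTAS for two agents under either notion. For EFX, only a PTAS was known.
(4) The tight orders of the price of EFX follow.
\end{abstract}

\section{Introduction}
An instance of fair division usually has many fair allocations, and their total utilities can be far apart. It is therefore natural to treat fairness as a constraint and social welfare as the objective. For indivisible goods, the standard constraints are EFX and EF1, and the resulting problems are called \mswx and \msw.

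\paragraph{The known landscape.}
Bu, Li, Liu, Song, and Tao~\cite{BLLST} mapped the approximability of both problems. Their central theorem, in their Section~6, concerns \mswx. It gives pseudo-polynomial time algorithms with ratios $2n+1$ for unnormalized valuations and $O(\sqrt n)$ for normalized ones, together with matching hardness results. These algorithms also determine the order of the price of EFX.

\paragraph{Improving versus trimming.}
The algorithms of~\cite{BLLST} maintain an EFX allocation and repeatedly let a ``most envious'' agent exchange her bundle for unallocated goods. Each exchange may gain very little, which is why the time bound is pseudo-polynomial. The analysis then compares each agent's bundle with the other bundles and with the unallocated goods. This leads to the following question.
\begin{center}
\emph{Can the welfare of an EFX allocation be certified without tracking where the goods go?}
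\end{center}
It can. If nobody envies a set $P$, then the welfare is at least $\sum_i v_i(P)$. So it is enough to prepare valuable sets in advance and make sure that some of them end up unenvied.

\section{Our Results}
Our main contribution is the proof of Theorems~\ref{thm:alg} and~\ref{thm:hardx} in Section~\ref{sec:efx}. Together they contain the central theorem of~\cite{BLLST} at full strength. The later sections reprove the other results announced in the abstract of that paper. No lemma of~\cite{BLLST} is assumed. Table~\ref{tab} lists the bounds that become stronger.

\begin{table}[h]
\centering\small
\begin{tabular}{l|ll}
\hline
\textbf{Setting} & \textbf{Bu et al.~\cite{BLLST}} & \textbf{This paper}\\
\hline
EFX, unnormalized & $2n+1$, pseudo-polynomial & $2n$, polynomial (Thm~\ref{thm:alg})\\
EFX, normalized & $O(\sqrt n)$, pseudo-polynomial & $4\lceil\sqrt n\rceil$, polynomial (Thm~\ref{thm:alg})\\
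EFX hardness, normalized, $n=t(2t+1)$ & $t/2$ & $(t+1)/2$ (Thm~\ref{thm:hardx})\\
EF1 hardness, normalized, fixed $n$ & $n^{1/4}/4.5$ & $\lfloor n^{1/3}\rfloor/2$ (Thm~\ref{thm:hard1})\\
EFX, two agents & PTAS & FPTAS (Thm~\ref{thm:two})\\
\hline
\end{tabular}
\caption{Improvements that come with the shorter proofs.}\label{tab}
\end{table}

\paragraph{General number of agents.}
Both ratios come from one loop of at most $n+m$ steps. We do not need most envious agents, pools of returned goods, the matching-decomposition lemma that~\cite{BLLST} imports from~\cite{BBS}, or a case distinction on the optimal welfare. The four hardness statements, argued separately in~\cite{BLLST}, become four parameter settings of one construction.

\paragraph{Constant number of agents.}
One list of candidate allocations replaces the separate knapsack, local search, large-item enumeration, and dummy-item arguments of~\cite{BLLST}.

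We do not revisit their results on resource monotonicity, bi-criteria hardness, or the ratio $n$ for EF1.

\section{Related Work}
\paragraph{Partial EFX allocations.}
The exchange step in~\cite{BLLST} comes from Chaudhury et al.~\cite{CKMS}. Chaudhury, Garg, and Mehta~\cite{CGM} obtain an $O(n)$ ratio in polynomial time by relaxing EFX to $(1-\epsilon)$-EFX. Reaching EFX by discarding items is due to Caragiannis, Gravin, and Huang~\cite{CGH}, who start from an allocation of high Nash welfare. Our loop is a variant of theirs, closest to the version of Feldman, Mauras, and Ponitka~\cite[Algorithm~1]{FMP}. Arranging for a piece to survive all trimming is a familiar idea in cake cutting~\cite{BT,SHA,AM}. What we add is the choice of piles and the use of the surviving piles to bound utilitarian welfare.

\paragraph{Price of fairness.}
Bei et al.~\cite{BLMS} proved the $\Omega(\sqrt n)$ lower bound. Barman, Bhaskar, and Shah~\cite{BBS} proved the EF1 analogue of Theorem~\ref{thm:alg}, with the factors $2n$ and $16\sqrt n$. We borrow two ideas from them: a matching pays for the large items, and about $\sqrt n$ agents can be ignored. More recent work treats two types of agents~\cite{Ma} and few surplus items~\cite{LNT}. We know of no earlier proof of the $O(\sqrt n)$ bound for EFX other than that of~\cite{BLLST}.

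\paragraph{Hardness and approximation schemes.}
Super agents, partition gadgets, and a shared item that normalizes the valuations all appear in~\cite{BLLST}. We combine them in one construction and carry the shared item over to EF1. The reduction from independent set goes back to Barman et al.~\cite{BGJKN}, and two-agent hardness for EFX to Aziz et al.~\cite{AHMS}. Lemma~\ref{lem:list} uses standard state-space rounding~\cite{Woe}. Lemma~\ref{lem:cut} is a one-pass form of the cut-and-choose argument in~\cite{PR,BLLST}.

\section{Preliminaries}\label{sec:prelim}
There are $n$ agents and a set $M$ of $m$ items. Agent $i$ has a nonnegative additive valuation $v_i$. The valuations are \emph{normalized} if $v_i(M)=1$ for all $i$. An \emph{allocation} $\A=(A_1,\dots,A_n)$ consists of disjoint subsets of $M$, and its \emph{welfare} is $\SW(\A)=\sum_i v_i(A_i)$. As in~\cite{BLLST}, items may stay unallocated. A set $P\subseteq M$ is \emph{envied} if $v_i(P)>v_i(A_i)$ for some agent $i$.

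\begin{definition}
An allocation is \emph{EFX} if $v_i(A_i)\ge v_i(A_j\setminus\{g\})$ for all $i\ne j$ and all $g\in A_j$. It is \emph{EF1} if, for all $i\ne j$ with $A_j\ne\emptyset$, this inequality holds for some $g\in A_j$. Multiplying the right side by $\beta$ defines $\beta$-EFX and $\beta$-EF1.
\end{definition}

The problems \mswx and \msw ask for an EFX, respectively EF1, allocation of largest welfare. We call this welfare $\OPT$. Clearly $\OPT\le\MSW\le\sum_i v_i(M)$, where $\MSW=\sum_g\max_i v_i(g)$. An EF1 allocation can be completed in polynomial time, keeping EF1 and lowering no utility~\cite{LMMS}. Our EF1 results therefore also hold for complete allocations.

\subsection{Source Problems for the Reductions}
\begin{definition}
The \emph{$q$-split problem} asks whether $\ell$ given positive integers can be divided into $q$ parts of equal sum. We rescale them to numbers $e_1,\dots,e_\ell$ with total $q$.
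\end{definition}

For $q=2$ this is the NP-complete problem \textsc{Partition}~\cite{GJ}. Appending $q-2$ copies of half the total shows NP-hardness for every fixed $q\ge2$. When $q\le \ell$ is part of the input, the problem contains \textsc{3-Partition}, so it is NP-hard even for polynomially bounded integers~\cite{GJ}.

For one EF1 bound we also use Zuckerman's theorem~\cite{Zuc}: for every $\epsilon>0$, it is NP-hard to approximate the independence number of a $k$-vertex graph within a factor of $k^{1-\epsilon}$.

\section{MSWwithinEFX for Any Number of Agents}\label{sec:efx}
\subsection{Approximation Algorithms}

\begin{theorem}\label{thm:alg}
One can compute in polynomial time an EFX allocation of welfare at least $\frac1{2n}\sum_i v_i(M)$. If the valuations are normalized, its welfare is also at least $\MSW/(4\lceil\sqrt n\rceil)$.
\end{theorem}

The first lemma provides fairness, and the second provides valuable piles.

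\begin{lemma}[Trimming]\label{lem:trim}
Given any list of disjoint, possibly empty piles of items, one can compute in polynomial time an EFX allocation under which at most $n-1$ of the piles are envied.
\end{lemma}
\begin{proof}
Initially all agents are \emph{waiting} and all piles are \emph{closed}. The \emph{menu} consists of the empty set, the closed piles, and the sets $A_j\setminus\{g\}$ for every served agent $j$ and every $g\in A_j$.
\begin{quote}
While some agent is waiting, she takes her favorite set on the menu and becomes \emph{served}. If she takes a closed pile, it is now open. If she takes $A_j\setminus\{g\}$, then $g$ is discarded and $j$ goes back to waiting.
\end{quote}
Each step either increases the number of served agents, or keeps that number and discards an item. So there are at most $n+m$ steps.

A set that enters the menu is a subset of the set just taken from it. Hence no agent's best value on the menu ever rises, and each agent likes her final bundle at least as much as every set on the final menu. Thus the allocation is EFX.

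Just before the last step, $n-1$ agents are served. Opening a pile increases the number of served agents, so at most $n-1$ piles are open at that time. The other piles were on the menu at every step, so nobody envies them.
\end{proof}

To \emph{deal} a set $S$ into $k$ piles by a nonnegative additive weight $w$, hand out its items to the piles cyclically, heaviest first.

\begin{lemma}[Dealing]\label{lem:deal}
Let $T$ be the set of at most $k$ items dealt in the first round. Every pile $P$ satisfies $w(S)\le k\,w(P)+w(T)$.
\end{lemma}
\begin{proof}
Each later round has at most $k$ items, and none of them is heavier than the item that $P$ received in the preceding round.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $k=\lceil\sqrt n\rceil$. Obtain $(O_1,\dots,O_n)$ by giving each item to an agent who values it most. We return the best of three EFX allocations and call its welfare $\ALG$.
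\begin{enumerate}
\item A maximum-weight matching of agents to single items. Let $\mu$ be its welfare.
\item The allocation $\A$ from Lemma~\ref{lem:trim}, after dealing $M$ into $n$ piles by $w=\sum_i v_i$.
\item The allocation $\B$ from Lemma~\ref{lem:trim}, after dealing each $O_i$ into $k$ piles by $v_i$.
\end{enumerate}

Under $\A$, one of the $n$ piles, say $P$, is unenvied, so $w(P)\le\SW(\A)$. Giving the first-round items $T$ to distinct, uniformly random agents has expected welfare $w(T)/n$, so $w(T)\le n\mu$. By Lemma~\ref{lem:deal},
\[
\sum_i v_i(M)\le n\,w(P)+w(T)\le 2n\cdot\ALG .
\]

Now let the valuations be normalized, so that this reads $1\le2\,\ALG$. Let $h_i$ be agent $i$'s largest value for an item of $O_i$, or $0$ if $O_i=\emptyset$. The sets $O_i$ are disjoint, so $\sum_i h_i\le\mu$. If some pile of $O_i$ is unenvied under $\B$, then Lemma~\ref{lem:deal} gives $v_i(O_i)\le k\,v_i(B_i)+k\,h_i$. At most $(n-1)/k\le k$ of the sets $O_i$ have all their piles envied, and each of them has $v_i(O_i)\le1$. Therefore
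\[
\MSW=\sum_i v_i(O_i)\le k\,\SW(\B)+k\mu+k\le 4k\cdot\ALG .\qedhere
\]
\end{proof}

\subsection{Matching Inapproximability Results}\label{sec:hardx}

\begin{theorem}\label{thm:hardx}
Fix $\epsilon>0$ and an integer $t\ge1$. Unless $\mathrm P=\mathrm{NP}$, \mswx has no
\begin{enumerate}
\item pseudo-polynomial time algorithm with ratio $n^{1-\epsilon}$;
\item pseudo-polynomial time algorithm with ratio $n^{1/2-\epsilon}$ for normalized valuations;
\item polynomial time algorithm with a ratio below $t+1$ for $n=2t+1$ agents;
\item polynomial time algorithm with a ratio below $(t+1)/2$ for $n=t(2t+1)$ agents with normalized valuations.
\end{enumerate}
\end{theorem}

\paragraph{The construction.}
Take a $q$-split instance, an integer $k\ge2$, and $\eta\in(0,1/2]$. A \emph{block} has a \emph{super agent} and $k$ \emph{prizes}, each worth $1/k$ to her. Every prize but the first has its own \emph{team} of $q$ \emph{guards} and $\ell$ further items. These guards value the prize at $\delta$ and the team's items at $\delta e_1,\dots,\delta e_\ell$. Values not mentioned are zero.

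The \emph{plain instance} is a single block. The \emph{normalized instance} has $k-1$ blocks and one common item $f$, on which each guard puts the rest of her unit of value. In both we set $\delta=\eta/(n(q+2))$. The guards then gain at most $\eta$ in total from items other than $f$, and $f$ is worth at least $1-\eta\ge\delta$ to each guard.

\begin{lemma}\label{lem:gap}
If an equal split exists, then $\OPT\ge1$ in the plain instance and $\OPT\ge k-\eta$ in the normalized one. Otherwise, $\OPT\le1/k+\eta$ and $\OPT\le2+\eta$, respectively.
\end{lemma}
\begin{proof}
Given an equal split, let each super agent take her prizes, and let each guard take a share of her team's items worth $\delta$. If $f$ is present, one guard takes $\{f\}$ in place of her share. No bundle other than this singleton is envied, so the allocation is EFX. It has the stated welfare.

Suppose there is no equal split, and consider an EFX allocation. If a super agent holds $a\ge2$ of her prizes, then at least $a-1$ of them have teams. Every guard in these teams needs value $\delta$, since a different prize can be the deleted item. A team's items cannot give $\delta$ to all $q$ guards, so someone in each of these teams holds $f$. At most one team in the whole instance can hold $f$.

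Hence the super agent of the plain instance holds at most one prize. In the normalized instance, the $k-1$ super agents together hold at most $k$ of their own prizes, which are worth $1$ in total. The item $f$ adds at most $1$, and everything else adds at most $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardx}]
A block has $1+q(k-1)$ agents. For (3) and (4), take $q=2$ and $k=t+1$. The two gaps in Lemma~\ref{lem:gap} tend to $k$ and $k/2$ as $\eta\to0$.

For (1) and (2), we may assume $\epsilon<1/2$. Let $q$ be part of the input and let the integers be polynomially bounded. Take $k=(3q)^c$ for a fixed integer $c>1/\epsilon$, and take $\eta=1/k$. Both gaps are then at least $k/3$. The plain instance has $n\le qk$ and the normalized one has $n\le qk^2$. In either case, the ratio in question is at most $qk^{1-\epsilon}<k/3$. The instance has polynomial size, and its values have a polynomially bounded common denominator. A pseudo-polynomial time algorithm would therefore decide $q$-split in polynomial time.
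\end{proof}

\section{MSWwithinEF1 for Any Number of Agents}
Since EFX implies EF1, Theorem~\ref{thm:alg} applies to \msw as well. The construction above gives the following lower bounds.

\begin{theorem}\label{thm:hard1}
Unless $\mathrm P=\mathrm{NP}$, no polynomial time algorithm for \msw has
\begin{enumerate}
\item a ratio below $\lfloor(1+\sqrt{4n-3})/2\rfloor$, for any fixed $n\ge3$;
\item a ratio below $\lfloor n^{1/3}\rfloor/2$, for any fixed $n$ and normalized valuations;
\item a ratio below $4n/(3n+1)$, for any fixed $n\ge3$ and normalized valuations;
\item ratio $n^{1/3-\epsilon}$ or $m^{1/2-\epsilon}$, for any fixed $\epsilon>0$ and normalized valuations.
\end{enumerate}
\end{theorem}
The gaps in (1) and (3) are the same as in the reductions of~\cite{BLLST}. Part (2) implies their bound $n^{1/4}/4.5$, because $\lfloor n^{1/3}\rfloor/2\ge n^{1/3}/4$.

\begin{proof}
In Section~\ref{sec:hardx}, attach the teams to all \emph{pairs} of prizes in a block, and let the guards value both prizes at $\delta$. Lemma~\ref{lem:gap} then holds for EF1. In its first half, a guard's envy of the super agent vanishes when one prize of her pair is deleted. In its second half, $a\ge2$ prizes contain $\binom a2\ge a-1$ pairs, and the guards of these pairs need value $\delta$ whichever item is deleted. The bounds are unchanged if we add agents who value nothing (plain instance) or only $f$ (normalized instance).

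With $q=2$, a block has $k^2-k+1$ agents. For (1), use the plain instance with the largest $k$ such that $k^2-k+1\le n$. Part (2) is vacuous for $n<8$. Otherwise, use the normalized instance with $k=\lfloor n^{1/3}\rfloor$, which has at most $k^3\le n$ agents. Taking $n$ large in (2) gives the first bound in (4).

For (3), use the plain instance with $k=2$ and $q=n-1$, but set $\delta=1/(n+1)$. This makes it normalized. An equal split gives welfare $1+q\delta=\frac{2n}{n+1}$. Without one, the super agent holds at most one prize. The guards have identical valuations, so the welfare is then at most $1-\delta+\frac12=\frac{3n+1}{2(n+1)}$.

For the bound in $m$, take a graph with $k$ vertices and independence number $\alpha$. Use $k$ blocks whose prizes are copies of the vertices. In place of the teams, each block has one guard per edge. She values the two endpoints at $\delta=1/(2k^2)$ and $f$ at $1-2\delta$. Thus $m=k^2+1$. Giving each super agent a maximum independent set, and allocating nothing else, is EF1 and has welfare $\alpha$. Conversely, if a super agent holds both ends of an edge in her block, then its guard must hold $f$. This happens at most once, so the super agents hold at most $k\alpha+1$ of their own prizes. Hence $\alpha\le\OPT\le\alpha+1/k+1+k^2\delta\le4\alpha$. A ratio of $m^{1/2-\epsilon}$ would approximate $\alpha$ within $O(k^{1-2\epsilon})$, which is NP-hard.
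\end{proof}

\section{Two Agents}

\begin{theorem}\label{thm:two}
For two agents, \mswx and \msw each admit an FPTAS. Both are NP-hard even for normalized valuations.
\end{theorem}

\subsection{A Short List of Candidates}
Fix one of the two fairness notions. For $i\ne j$, let $d_{ij}(\A)$ be the smallest (EFX) or largest (EF1) value $v_i(g)$ with $g\in A_j$, and let $r_{ij}(\A)=v_i(A_j)-d_{ij}(\A)$. If $A_j$ is empty, put $d_{ij}=\bot$ and $r_{ij}=0$. Let $r_{ii}(\A)=v_i(A_i)$. The allocation is fair to agent $i$ exactly when $r_{ii}\ge r_{ij}$ for all $j$. A \emph{score} is a function $c(\A)=\sum_j\sum_{g\in A_j}c_{jg}$, with coefficients of any sign.

\begin{lemma}\label{lem:list}
Fix $n$. Given a score $c$ and $\epsilon\in(0,1]$, one can compute with $\mathrm{poly}(m,1/\epsilon)$ arithmetic operations a list of allocations with the following property. For every allocation $\A$, some listed $\B$ has $c(\B)\ge c(\A)$, has the same $d_{ij}$ as $\A$, and has every $r_{ij}$ within a factor $1+\epsilon$ of $r_{ij}(\A)$.
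\end{lemma}
\begin{proof}
Let $\gamma=\epsilon/(2m)$. Round $r_{ij}$ down to the grid consisting of $0$ and all numbers $v_i(g)(1+\gamma)^t$, where $g\in M$ and $t$ is an integer with $1\le(1+\gamma)^t\le m$. A nonzero $r_{ij}$ is the value of a set of items, so it lies in $[v_i(g),m\,v_i(g)]$ for some $g$. Hence two values with the same rounding are within a factor $1+\gamma$. The \emph{type} of an allocation consists of all its $d_{ij}$ and all its rounded $r_{ij}$. There are polynomially many types.

Start with the empty allocation and process the items in turn. Extend each kept allocation in all $n+1$ ways, including leaving the item out. Then keep one allocation of highest score for each type.

An extension adds a fixed amount to the score and a nonnegative amount to each $r_{ij}$. These amounts, and the new $d_{ij}$, depend only on the item, its recipient, and the old $d_{ij}$. By induction, after $s$ items the claim holds for the restriction of $\A$ to those items, with the factor $(1+\gamma)^s$. Finally, $(1+\gamma)^m\le e^{\epsilon/2}\le1+\epsilon$.
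\end{proof}

\subsection{One Approximation Scheme for Both Notions}

\begin{lemma}\label{lem:cut}
Given a partition $(X,Y)$ of $M$, one can compute in polynomial time an EFX allocation that gives agent~1 at least $\min\{v_1(X),v_1(Y)\}$ and agent~2 at least $v_2(M)/2$.
\end{lemma}
\begin{proof}
Measure everything by $v_1$ and process the items from most to least valuable. Take the current item $g$ out and put it back on a side that is then weakly poorer. This never lowers the value of the poorer side.

We claim that the lead of a strictly richer side is always at most the value of each processed item on it. If $g$ has just landed on that side, the lead is at most $v_1(g)$, the smallest processed value. Otherwise, that side led by at least as much before the step, and it has gained no processed item.

At the end, either side therefore satisfies EFX for agent~1. Let agent~2 choose.
\end{proof}

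\begin{proof}[Proof of the FPTAS in Theorem~\ref{thm:two}]
If one agent values nothing, give everything to the other. Otherwise, let $\A$ be an optimal fair allocation and put $a_i=v_i(A_i)/v_i(M)$. By trying both orders of the agents, we may assume $a_1\ge a_2$.

Apply Lemma~\ref{lem:list} with the score $c(\B)=v_2(B_2)-v_2(B_1)$. The listed $\B$ corresponding to $\A$ has the same $d_{21}$ and no smaller score, so it is exactly fair to agent~2. Also, $v_i(B_i)\ge v_i(A_i)/(1+\epsilon)$ for both agents.

If $v_1(B_1)\ge v_1(M)/2$, then $\B$ is fair. Otherwise, apply Lemma~\ref{lem:cut} to $(B_1,M\setminus B_1)$. Agent~1 gets at least $v_1(B_1)$, and agent~2 gets a fraction of $v_2(M)$ that is at least
\[
\frac12>\frac{v_1(B_1)}{v_1(M)}\ge\frac{a_1}{1+\epsilon}\ge\frac{a_2}{1+\epsilon}.
\]
So the best fair allocation among the listed ones and their images under Lemma~\ref{lem:cut} has welfare at least $\OPT/(1+\epsilon)$.
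\end{proof}

\subsection{NP-Hardness}
\begin{proof}[Proof of the hardness in Theorem~\ref{thm:two}]
Take a $2$-split instance. Put $\lambda=0$ for EFX and $\lambda=6$ for EF1, and use the values below. Both rows sum to $\lambda+14$, so the instance is normalized up to scaling.
\[
\begin{array}{c|cccc}
 & \text{item } j\le\ell & x & y & z\\\hline
v_1 & 2e_j & 8 & \lambda+2 & 0\\
v_2 & e_j & 6 & \lambda & 6
\end{array}
\]
Here $\MSW=\lambda+20$. Welfare at least $\lambda+19$ forces $x,y$ to go to agent~1 and $z$ to agent~2. It also forces the numbers $e_j$ held by agent~1 to have a sum $a\ge1$. Under either notion, agent~2's condition is decided by deleting $y$, so fairness requires $6+(2-a)\ge6+a$. Thus $a=1$. Conversely, an equal split gives a fair allocation of this form with welfare $\lambda+19$.
\end{proof}

\section{Bi-Criteria Optimization}

\begin{theorem}
Fix $n$. Given $\epsilon\in(0,1)$, one can compute with $\mathrm{poly}(m,1/\epsilon)$ arithmetic operations a $(1-\epsilon)$-EFX allocation whose welfare is at least that of every EFX allocation. The same holds for EF1.
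\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:list} with the score $\SW$ and the parameter $\epsilon/2$. The listed $\B$ corresponding to an optimal fair allocation has $\SW(\B)\ge\OPT$. It also has $r_{ii}(\B)\ge(1+\epsilon/2)^{-2}r_{ij}(\B)\ge(1-\epsilon)r_{ij}(\B)$ for all $i,j$. Return the best $(1-\epsilon)$-fair allocation on the list.
\end{proof}

\section{Price of EFX}
The \emph{price of EFX} is the supremum of $\MSW/\OPT$ over instances of \mswx with $n$ agents.

\begin{theorem}
The price of EFX lies between $n$ and $2n$. For normalized valuations, it lies between $\lfloor\sqrt n\rfloor/2$ and $4\lceil\sqrt n\rceil$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:alg} gives the upper bounds. The lower bounds use the standard examples~\cite{BLMS,BLLST}. In both, once some bundle has two items, every agent who values all items positively must receive an item.

First take $n$ items, each worth $1$ to agent~1 and a small $\delta>0$ to the others. Agent~1 can hold at most one of them, so $\OPT\le1+n\delta$, while $\MSW=n$.

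Next take $k^2$ items, where $k=\lfloor\sqrt n\rfloor$. The first $k$ agents spread their value evenly over disjoint groups of $k$ items, so $\MSW=k$. The others spread it evenly over all items. Either every bundle has at most one item, or the others hold at least $n-k\ge k^2-k$ items. In both cases the first $k$ agents hold at most $k$ items, so $\OPT\le2$.
\end{proof}

\section{Conclusion and Future Work}
Counting unenvied piles gives the asymptotically optimal welfare guarantees for exact EFX in polynomial time. Our bounds leave a factor of two in the unnormalized price of EFX. It would be interesting to know whether a better choice of piles brings it down to $n$, which is the price of EF1~\cite{BLLST}.

\begin{thebibliography}{99}\small
\bibitem{AHMS} H.~Aziz, X.~Huang, N.~Mattei, and E.~Segal-Halevi. Computing welfare-maximizing fair allocations of indivisible goods. \emph{European Journal of Operational Research}, 2023.
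\bibitem{AM} H.~Aziz and S.~Mackenzie. A discrete and bounded envy-free cake cutting protocol for any number of agents. \emph{FOCS}, 2016.
\bibitem{BBS} S.~Barman, U.~Bhaskar, and N.~Shah. Optimal bounds on the price of fairness for indivisible goods. \emph{WINE}, 2020. arXiv:2007.06242.
\bibitem{BGJKN} S.~Barman, G.~Ghalme, S.~Jain, P.~Kulkarni, and S.~Narang. Fair division of indivisible goods among strategic agents. \emph{AAMAS}, 2019.
\bibitem{BLMS} X.~Bei, X.~Lu, P.~Manurangsi, and W.~Suksompong. The price of fairness for indivisible goods. \emph{Theory of Computing Systems}, 2021.
\bibitem{BT} S.~J.~Brams and A.~D.~Taylor. An envy-free cake division protocol. \emph{American Mathematical Monthly}, 1995.
\bibitem{BLLST} X.~Bu, Z.~Li, S.~Liu, J.~Song, and B.~Tao. Approximability landscape of welfare maximization within fair allocations. \emph{EC}, 2025. arXiv:2205.14296.
\bibitem{CGH} I.~Caragiannis, N.~Gravin, and X.~Huang. Envy-freeness up to any item with high Nash welfare: The virtue of donating items. \emph{EC}, 2019.
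\bibitem{CGM} B.~R.~Chaudhury, J.~Garg, and R.~Mehta. Fair and efficient allocations under subadditive valuations. \emph{AAAI}, 2021. arXiv:2005.06511.
\bibitem{CKMS} B.~R.~Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa. A little charity guarantees almost envy-freeness. \emph{SIAM Journal on Computing}, 2021.
\bibitem{FMP} M.~Feldman, S.~Mauras, and T.~Ponitka. On optimal tradeoffs between EFX and Nash welfare. \emph{AAAI}, 2024. arXiv:2302.09633.
\bibitem{GJ} M.~R.~Garey and D.~S.~Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{LNT} E.~Lim, T.~Y.~Neoh, and N.~Teh. The cost of EFX: Generalized-mean welfare and complexity dichotomies with few surplus items. arXiv:2601.12849, 2026.
\bibitem{LMMS} R.~J.~Lipton, E.~Markakis, E.~Mossel, and A.~Saberi. On approximately fair allocations of indivisible goods. \emph{EC}, 2004.
\bibitem{Ma} J.~Ma, Y.~Chen, G.~Chen, M.~Gong, G.~Lin, and A.~Zhang. Maximizing social welfare among EF1 allocations at the presence of two types of agents. \emph{ISAAC}, 2025. arXiv:2509.09641.
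\bibitem{PR} B.~Plaut and T.~Roughgarden. Almost envy-freeness with general valuations. \emph{SIAM Journal on Discrete Mathematics}, 2020.
\bibitem{SHA} E.~Segal-Halevi, A.~Hassidim, and Y.~Aumann. Waste makes haste: Bounded time protocols for envy-free cake cutting with free disposal. arXiv:1511.02599, 2015.
\bibitem{Woe} G.~J.~Woeginger. When does a dynamic programming formulation guarantee the existence of a fully polynomial time approximation scheme (FPTAS)? \emph{INFORMS Journal on Computing}, 2000.
\bibitem{Zuc} D.~Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. \emph{Theory of Computing}, 2007.
\end{thebibliography}
\end{document}
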